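\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{Planar digraphs without short cycles other than triangles are 2-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Harutyunyan and Mohar (2014) conjectured that, for some $k$, every simple planar digraph without directed cycles of length $4,\dots,k$ can be partitioned into two acyclic sets. We prove this conjecture. No restriction is placed on the number or the position of directed triangles. When the directed triangles are pairwise disjoint, $k=8$ is enough, even for list colorings.
\end{abstract}

\section{Introduction}

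Our digraphs are finite and \DEF{simple}: they have no loops, no parallel arcs and no pairs of opposite arcs. Paths and cycles are directed, and a \DEF{triangle} is a cycle of length three. An assignment of colors to the vertices is a \DEF{coloring} if no cycle is monochromatic, and a digraph is \DEF{$2$-colorable} if it has a coloring with the colors $0$ and $1$. The central problem on colorings of planar digraphs is due to Neumann-Lara \cite{N} and to \v{S}krekovski (see \cite{BFJKM}).

\begin{conjecture}\label{conj:NL}
Every simple planar digraph is $2$-colorable.
\end{conjecture}

Harutyunyan and Mohar \cite{HM} proved this for digraphs whose cycles all have length at least five. Li and Mohar \cite{LM} lowered five to four by using Tutte paths, so the remaining difficulty lies in the triangles. Knauer and Valicov \cite{KV} checked the conjecture up to 26 vertices. The recent proof of Barnette's conjecture \cite{O,L} gives it for orientations of Eulerian triangulations, whose underlying graphs split into two induced trees.

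The following relaxation, posed as Conjecture 4.1 in \cite{HM}, allows arbitrary triangles and an arbitrary planar underlying graph.

\begin{conjecture}\label{conj:HM}
For some integer $k$, all simple planar digraphs with no cycles of length $4,\dots,k$ are $2$-colorable.
\end{conjecture}

Our main result settles it.

\begin{theorem}\label{thm:main}
Every simple planar digraph with no cycles of length $4,\dots,10^5$ is $2$-colorable. Moreover, any non-constant assignment of the colors $0,1$ to the vertices of one triangle extends to a $2$-coloring.
\end{theorem}

We have not optimized the constant. Theorem \ref{thm:main} does not contain the theorem of Li and Mohar, and Conjecture \ref{conj:NL} remains open.

A digraph is \DEF{$2$-choosable} if it has a coloring from any lists of two colors given at its vertices. For disjoint triangles our method gives a small constant in this stronger setting.

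\begin{theorem}\label{thm:list}
Every simple planar digraph with pairwise vertex-disjoint triangles and no cycles of length $4,\dots,8$ is $2$-choosable.
\end{theorem}

The proofs use discharging. Away from triangles, we need only the observation from \cite{HM} that the two cycles which prevent a vertex from being colored cannot cross. Vertices on triangles may keep a positive charge. We show that in a minimum counterexample there are only boundedly many of them per long face, so the long faces can absorb this charge. The bound comes from a combinatorial index formula of Poincar\'e--Hopf type (compare \cite{G}) and from reductions that cut chains of triangles. The use of a precolored triangle follows \cite{S}.

Section 2 establishes the unavoidable configurations. Section 3 reduces them and completes both proofs.

\section{Unavoidable configurations}

In this section $D$ is a strongly connected plane digraph with at least four vertices. We write $d(v)$ for the degree of a vertex in the underlying graph and $|f|$ for the length of the boundary walk of a face. A face is \DEF{large} if $|f|\ge4$. It is \DEF{solid} if it is bounded by a (directed) triangle, and \DEF{open} otherwise. A corner between two consecutive arcs at a vertex is a \DEF{transit corner} if one arc enters the vertex and the other leaves it.

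Give the charge $6-d(v)$ to each vertex and $6-2|f|$ to each face. By Euler's formula the total is $12$. We use a single rule.
\begin{itemize}
\item[R:] Each vertex sends charge $1$ through each of its transit corners that lies in a large face.
\end{itemize}
Let $c^*$ denote the resulting charge. Suppose that $D$ has no cycles of length $4$ or $5$. A large face then either has $|f|\ge6$ or has at least two corners that are not transit corners. Therefore
\begin{equation}\label{eq:faces}
c^*(f)\le 0\quad\text{and}\quad c^*(f)\le 6-|f|\qquad\text{for every face } f.
\end{equation}

Let $H$ be the union of the triangles of $D$. Arcs outside $H$ are called \DEF{free}. An open face is \DEF{coherent} if all its free arcs, if there are any, point the same way along its boundary walk. Let $F$ be the number of coherent faces.

A \DEF{hole} of a component $X$ of $H$ is a face of $X$ that is not a solid face of $D$. Let $h(X)$ be the number of holes. The ends of free arcs that are attached to $X$ inside a hole have a cyclic order along its boundary. Two consecutive ends form a \DEF{change} if one is a head and the other is a tail. Let $p(X)$ be the total number of changes in the holes of $X$. This number is even. By strong connectivity, a hole containing an end of a free arc has at least two changes.

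\begin{lemma}\label{lem:index}
$\sum_X\bigl(p(X)+2h(X)-4\bigr)\le 2F-4$, where $X$ runs over the components of $H$.
\end{lemma}

\begin{proof}
Let $n_0$, $m_0$, $f_0$ be the numbers of vertices outside $H$, free arcs, and open faces. Euler's formula for $D$ and for each $X$ gives
\[
n_0-m_0+f_0+\sum_X(2-h(X))=2 .
\]
Consider the pairs of consecutive ends of free arcs, around a vertex outside $H$ or along a hole. There are $2m_0$ such pairs, and each consists of two successive free arcs on the boundary of an open face. These two arcs point the same way along the face exactly when the pair consists of a head and a tail.

At least $2n_0+\sum_Xp(X)$ pairs consist of a head and a tail. Every open face that is not coherent has at least two pairs of the other kind. Hence $2m_0\ge 2n_0+\sum_X p(X)+2(f_0-F)$, and the lemma follows.
\end{proof}

From now on in this section, $D$ has no cycles of length $4,\dots,4000$. We also fix a set of \DEF{roots}, which is empty or is the vertex set of a triangle. The first four configurations are as follows.
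\begin{itemize}
\item[$Q_1$:] A non-root vertex whose in-degree or out-degree is at most one.
\item[$Q_2$:] A vertex $v\notin V(H)$ with $d(v)\in\{4,5\}$ that has fewer than $6-d(v)$ transit corners in large faces.
\item[$Q_3$:] A triangle that does not bound a face.
\item[$Q_4$:] The digraph $D$ itself, if it has at most one open face.
\end{itemize}

To describe the others, assume that $Q_1$ and $Q_3$ do not occur. Call an arc a \DEF{chord} if it lies in more than one triangle, and a \DEF{rail} if it lies in exactly one. No triangle $a\to b\to c\to a$ has three chords. Otherwise the neighboring triangles would give a closed walk $a\to z\to c\to y\to b\to x\to a$, and this is a 6-cycle because $D$ is simple.

Take a separate copy of each triangle and glue the copies along the chords. The resulting connected surfaces are the \DEF{patches}. The vertices of the patches are the \DEF{fans}, that is, the maximal sets of consecutive triangles around a vertex of $D$. Let $\varphi(v)$ be the number of fans at $v$. A fan with just one triangle is an \DEF{ear}. Since each triangle has at most two chords, every patch is of one of three kinds:
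\begin{itemize}
\item a \DEF{strip}, which is a path of triangles and has two ears (three if it is a single triangle);
\item a \DEF{wheel}, which consists of an even number, at least four, of triangles surrounding a vertex;
\item an \DEF{annulus}, which is any other cyclic sequence of triangles.
\end{itemize}
The Euler characteristic $\chi(P)$ of a patch $P$ is $1$ for strips and wheels and $0$ for annuli.

A vertex of $H$ is a \DEF{terminal} if it is a root, or has at least two fans, or has both a free in-arc and a free out-arc. The other vertices of $H$ are \DEF{plain}. Let $t(P)$ be the number of fans of $P$ that belong to terminals.

Each plain vertex on the boundary of a patch receives a \DEF{type}. It is an \DEF{entry} if it has a free in-arc, and an \DEF{exit} if it has a free out-arc. Those with no free arcs are declared entries or exits so as to minimize the number of rails joining vertices of different types. Let $s(P)$ be the number of such rails in $P$. By minimality, each of these rails accounts for its own change, formed by ends at two plain vertices. A triangle is \DEF{clean} if it has exactly one rail, and the ends of this rail are plain and have the same type.

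\begin{lemma}\label{lem:fans}
Suppose that $Q_1$ and $Q_3$ do not occur.
\begin{enumerate}
\item[\rm(a)] Every ear belongs to a terminal.
\item[\rm(b)] If a rail joins two plain vertices whose fans have two triangles each, then these vertices have different types.
\end{enumerate}
\end{lemma}

\begin{proof}
A plain vertex lying in only one triangle has in-degree one or out-degree one. This proves (a). In (b), let $x\to y$ be the rail and let $z$ be the third vertex of its triangle. The only arc of $H$ entering $x$ is $z\to x$, so $x$ has a free in-arc. In the same way, $y$ has a free out-arc.
\end{proof}

The remaining configurations are these.
\begin{itemize}
\item[$Q_5$:] A wheel with four triangles in which two opposite vertices of the rim are plain.
\item[$Q_6$:] A strip $P$ with $t(P)=2$ such that no terminal of $P$ is incident with a chord of $D$.
\item[$Q_7$:] Twenty-three distinct consecutive clean triangles of a patch.
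\end{itemize}

\begin{theorem}\label{thm:unavoidable}
Let $D$ be a strongly connected plane digraph with at least four vertices and no cycles of length $4,\dots,4000$. For every choice of roots, $D$ contains one of $Q_1,\dots,Q_7$.
\end{theorem}

\begin{proof}
Suppose that it contains none of them.

\begin{claim}\label{cl:long}
Every coherent face has size greater than $2000$.
\end{claim}

Let $f$ be coherent with $|f|\le2000$. Traverse its boundary in the direction of its free arcs. Replace each arc traversed backwards by the other two arcs of a triangle containing it. This gives a closed directed walk of length at most $4000$. The walk decomposes into cycles, and all of them must be triangles.

Thus the boundary of $f$ is an integer combination of boundaries of solid faces. In a connected plane graph, the only linear relations between the consistently oriented face boundaries are the multiples of their sum. So $f$ is the only open face, and we have $Q_4$. This proves the claim.

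\medskip
For a patch $P$, put $e(P)=t(P)+s(P)-2\chi(P)$.

\begin{claim}\label{cl:excess}
We have $e(P)\ge1$, unless $P$ is a strip with $t(P)=2$ and $s(P)=0$.
\end{claim}

For strips this follows from Lemma \ref{lem:fans}(a).

Let $P$ be a wheel. We need $t(P)+s(P)\ge3$. If the center is a terminal, then it is a root and $t(P)\ge3$. Otherwise we use Lemma \ref{lem:fans}(b), by which consecutive plain vertices of the rim have different types. If $t(P)=0$ then $s(P)\ge4$, and if $t(P)=1$ then $s(P)\ge2$. If $t(P)=2$ then $s(P)\ge1$, because $Q_5$ is excluded.

Finally, let $P$ be an annulus with $t(P)=s(P)=0$. It is a component of $H$ with no changes, so it has no free arcs and $D=P$. All its triangles are clean, so there are at most $22$ of them. Its open faces then contradict Claim \ref{cl:long}. This proves the claim.

\begin{claim}\label{cl:few}
$|V(H)|\le 864F$.
\end{claim}

Let $X$ be a component of $H$, and let $\ell(X)$ be the number of its terminals with exactly one fan. Together with its solid faces, $X$ arises from its patches by identifying the fans at each vertex. Hence
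\[
2-h(X)=\sum_{P\subseteq X}\chi(P)-\sum_{v\in V(X)}(\varphi(v)-1).
\]
Combining this with $\sum_{P\subseteq X}t(P)=\ell(X)+\sum_{\varphi(v)\ge2}\varphi(v)$, we get
\[
\sum_{P\subseteq X}\bigl(t(P)-2\chi(P)\bigr)+\sum_{v\in V(X),\ \varphi(v)\ge2}(\varphi(v)-2)=\ell(X)+2h(X)-4 .
\]
A non-root terminal with one fan has a change between two of its own free arcs. These changes are different from those accounted for by the numbers $s(P)$. Put $E=\sum_Pe(P)$ and $\Phi=\sum_{\varphi(v)\ge2}(\varphi(v)-2)$. Summing over $X$ and using Lemma \ref{lem:index}, we obtain
\begin{equation}\label{eq:EF}
E+\Phi\le 3+\sum_X\bigl(p(X)+2h(X)-4\bigr)\le 2F .
\end{equation}

If $e(P)\ge1$, then $t(P)+s(P)\le e(P)+2\le3e(P)$. Now let $e(P)=0$. Since $Q_6$ is excluded, $P$ has an ear at a vertex $v$ that is incident with a chord. Assign $P$ to $v$. The chord lies in another fan at $v$, which is not an ear. The patch $P'$ containing that fan has $e(P')\ge1$ by Claim \ref{cl:excess}, since $t(P')\ge3$ if $P'$ is a strip. So there are at most $3E$ such vertices $v$, and each is assigned at most $\varphi(v)-1$ patches. It follows that at most $3E+\Phi$ patches have $e(P)=0$. By \eqref{eq:EF},
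\[
\sum_P\bigl(t(P)+s(P)\bigr)\le 3E+2(3E+\Phi)\le 18F .
\]

Let $u(P)$ be the number of triangles of $P$ that are not clean. Each of them has a rail that meets a terminal or joins different types, so $1\le u(P)\le 2t(P)+s(P)$. The end triangles of a strip are not clean, and $Q_7$ is excluded. Therefore $P$ has at most $24u(P)\le48(t(P)+s(P))$ vertices. Summing over $P$ proves the claim.

\medskip
We now look at the final charges. A vertex outside $H$ has $c^*(v)\le0$, since $Q_1$ and $Q_2$ are excluded. A vertex of $H$ has $c^*(v)\le2$ if it is not a root, and $c^*(v)\le4$ if it is a root. By \eqref{eq:faces} and Claims \ref{cl:long} and \ref{cl:few}, the total charge is at most
\[
2|V(H)|+6-1994F\le 6+(1728-1994)F\le 6 .
\]
This is a contradiction, since the total is $12$.
\end{proof}

\section{Reducibility}

Some of our reductions move the end of an arc to a nearby vertex, and this shortens cycles. To control the loss, we mark the moved ends and make sure that a marked end is never moved again.

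Consider a plane digraph in which some ends of arcs are \DEF{marked}. The \DEF{weight} of an arc with $j$ marked ends is $1+12j$, so it is at most $25$. The weight of a walk is the sum of the weights of its arcs. We call the digraph \DEF{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] No arc of a triangle has a marked end, and every other cycle has weight greater than $10^5$.
\item[(A2)] No end is marked at a vertex that is incident with an arc lying in two or more triangles.
\end{itemize}
Subdigraphs of admissible digraphs are admissible. We prove the following extension of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:marked}
Every admissible digraph is $2$-colorable. Moreover, any non-constant assignment of the colors $0,1$ to one triangle extends to a $2$-coloring.
\end{theorem}

Let $D$ be a counterexample with as few vertices as possible. Its roots are the precolored vertices, if there are any. Clearly $D$ has at least four vertices. It is strongly connected, since strong components can be colored separately. By (A1), it has no cycles of length $4,\dots,4000$, and
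\begin{equation}\label{eq:free}
\text{every closed directed walk containing a free arc has weight greater than }10^5.
\end{equation}

Our first lemma does not use minimality. It is a variation on \cite[Lemmas 3.2 and 3.4]{HM}.

\begin{lemma}\label{lem:touch}
Let $v$ be a vertex of degree $d\in\{4,5\}$ in a plane digraph $G$, and let a coloring of $G-v$ be given. Suppose that each of two different colors creates a monochromatic cycle when given to $v$. Then at least $6-d$ transit corners at $v$ lie in faces that are large or solid.
\end{lemma}

\begin{proof}
The two cycles meet only in $v$, so they do not cross there. If $d=4$, each of them uses two arcs that are consecutive around $v$. If $d=5$, at least one of them does. Let $x\to v\to y$ be such a pair of arcs, and suppose that the face between them has size three. If $x\to y$ were an arc, it would shortcut the cycle to a monochromatic cycle of $G-v$. So $y\to x$ is an arc, and the face is solid.
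\end{proof}

\begin{lemma}\label{lem:Q1-4}
$D$ contains none of $Q_1,Q_2,Q_3,Q_4$.
\end{lemma}

\begin{proof}
For $Q_1$, color the digraph without the vertex. Then give the vertex a color that is missing from its in-neighbors or from its out-neighbors. For $Q_2$, color $D-v$ and apply Lemma \ref{lem:touch}, noting that $v$ lies on no solid face.

For $Q_3$, the triangle $T$ splits $D$ into two smaller digraphs that meet in $T$. Color first one that contains all roots, and then extend the colors of $T$ to the other. A monochromatic cycle would have to visit both sides of $T$, and would meet $T$ in exactly two vertices $x,y$. We may assume that $x\to y$ is an arc of $T$. This arc and the part of the cycle from $y$ to $x$ form a monochromatic cycle on one side, which is impossible.

For $Q_4$, the boundaries of the solid faces generate the integer cycle space. So $V(D)$ splits into classes $A,B,C$ such that every arc goes from $A$ to $B$, from $B$ to $C$, or from $C$ to $A$. Every cycle meets all three classes. Give each class one color, using both colors and respecting the roots.
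\end{proof}

We may now use patches, types and Lemma \ref{lem:fans}. By (A2), if an end is marked at a vertex of $H$, then all fans at that vertex are ears. Lemma \ref{lem:fans}(a) therefore shows that
\begin{equation}\label{eq:plain}
\text{no end is marked at a plain vertex.}
\end{equation}

In each of the next three lemmas we construct a digraph $D'$ with fewer vertices by deletions and contractions, so $D'$ is planar. The triangle of roots is kept. We check that every cycle through a moved or added arc has weight greater than $10^5$. This implies that no loops, 2-cycles or new triangles appear, and that (A1) holds. From any parallel arcs we keep only one.

\begin{lemma}\label{lem:Q5}
$D$ does not contain $Q_5$.
\end{lemma}

\begin{proof}
Let the wheel have center $z$ and rim $u_1,w_1,u_2,w_2$, where $w_1,w_2$ are plain. Every triangle of the wheel contains $w_1$ or $w_2$, so $z$ is not a root. After reversing all arcs if necessary, we have $z\to w_i\to u_j\to z$ for all $i,j$. Since $Q_1$ is excluded, $w_1$ and $w_2$ are entries. Thus both have exactly the out-neighbors $u_1,u_2$.

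Move the free in-arcs of $w_2$ to $w_1$, by contracting along $z$, and remove $z$, $w_2$ and their other arcs. No ends are marked. A cycle through a moved arc corresponds to a cycle of $D$ of the same weight through a free arc. By \eqref{eq:free}, the resulting digraph $D'$ is admissible.

Color $D'$. Give $w_2$ the color of $w_1$, and give $z$ the other color. No monochromatic cycle contains $z$. A monochromatic cycle through $w_2$ would give a monochromatic closed walk in $D'$ on replacing $w_2$ by $w_1$. So $D$ is colored, a contradiction.
\end{proof}

The last two reductions use the same way of coloring a path of triangles. Its vertices split into classes $A,B,C$ such that all its arcs go from $A$ to $B$, from $B$ to $C$, or from $C$ to $A$. In a \DEF{standard coloring}, all of $B$ gets one color and all of $C$ gets the other. Entries in $A$ get the color of $C$, and exits in $A$ get the color of $B$. The following properties are immediate.
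\begin{itemize}
\item[(S1)] Every arc from $B$ to $C$ is bichromatic. So is every arc from an entry to an exit.
\item[(S2)] Let $x\in A$ be an entry or an exit whose triangles all belong to the path. Then $x$ has no out-neighbor or no in-neighbor of its own color in $D$. Hence it lies on no monochromatic cycle.
\end{itemize}

\begin{lemma}\label{lem:Q6}
$D$ does not contain $Q_6$.
\end{lemma}

\begin{proof}
The strip $P$ has at least two triangles. Its two ears $p,q$ belong to terminals, possibly to the same one, and all its other vertices are plain. Let $p^-\to p\to p^+$ and $q^-\to q\to q^+$ be the arcs of $P$ at $p$ and $q$. Name the classes so that $q\in A$. Then $q^+\in B$ and $q^-\in C$. Construct $D'$ as follows, marking every moved end.
\begin{itemize}
\item[(i)] Move the heads of the free in-arcs of $q^-$ to $q$.
\item[(ii)] If $p\in A$, move the tails of the free out-arcs of $p^+$ to $p$.
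\item[(iii)] If $q^+\ne p^+$ or $p\notin A$, move the tails of the free out-arcs of $q^+$ to $q$. Otherwise add an arc $q\to p$ with both ends marked.
\item[(iv)] Delete the plain vertices of $P$.
\end{itemize}
The moves are contractions of arcs of $P$. The arc added in (iii) is the image of $q\to q^+$ under the contraction of $p\to p^+$.

By \eqref{eq:plain}, each moved end gains weight $12$, while it can be expanded back using one arc of $P$. The added arc can be expanded to the path $q\to p^+\to p^-\to p$. So a cycle through a moved arc expands to a closed walk of no greater weight through a free arc, and \eqref{eq:free} applies. A cycle through the added arc and no moved arc expands to a cycle of $D$ with at least four arcs, again of no greater weight. Thus (A1) holds. Condition (A2) holds because $p$ and $q$ are incident with no chords.

Color $D'$, and give the plain vertices of $P$ a standard coloring. If $p\in B\cup C$, choose it so that the class of $p$ has the color of $p$. If $p\in A$, give $B$ the color of $p$; the arc $p^-\to p$ is then bichromatic.

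Let $K$ be a monochromatic cycle of $D$, and let $x$ be a plain vertex of $P$ on $K$. Since $x$ is plain, $K$ uses an arc of $P$ at $x$. By (S1) and (S2), this arc is $q^-\to q$, or $q\to q^+$, or $p\to p^+$ with $p\in A$. For the same reason, the other arc of $K$ at $x$ is free. Its end at $x$ was therefore moved in (i)--(iii), to a terminal that has the color of $K$.

Replace each such $x$ by that terminal. If $K$ uses $q\to q^+$ and an arc was added in (iii), use the added arc in its place. We obtain a monochromatic closed walk in $D'$, which is impossible. So $D$ is colored, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Q7}
$D$ does not contain $Q_7$.
\end{lemma}

\begin{proof}
The rails of the clean triangles form two paths, which we call the lower and the upper side. Each chord joins the two sides, and the chords point alternately up and down. By Lemma \ref{lem:fans}(b),
\begin{equation}\label{eq:three}
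\text{no three consecutive triangles have their rails on the same side.}
\end{equation}
In particular, all vertices involved are plain, and the type is constant along each side. If the two types differ, let the lower side consist of entries.

After discarding the first or the last triangle, we have triangles $\Delta_1,\dots,\Delta_{22}$ and chords $c_0,\dots,c_{22}$, where $\Delta_j$ contains $c_{j-1}$ and $c_j$, and the even chords point up. Thus every arc of these triangles that goes from an entry to an exit is an even chord. Let $Z$ be the set of ends of $c_0$ and $c_{22}$, and let $I$ be the set of the other twenty vertices. Every triangle of $D$ that meets $I$ is one of the $\Delta_j$.

Form $D'$ by contracting $I$ to a vertex $z$, deleting the arcs of $H$ that meet $I$, and marking all ends at $z$. The union of the $\Delta_j$ is strongly connected and has at most $24$ vertices. So a cycle through $z$ expands to a closed walk of $D$ by the insertion of at most $23$ arcs of weight one. By \eqref{eq:plain}, its two ends at $z$ have gained total weight $24$. Hence \eqref{eq:free} gives (A1). Since $z$ lies in no triangle, (A2) also holds.

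Color $D'$, and let $i$ be the color of $z$. We shall color $I$ so that:
\begin{itemize}
\item[(a)] no $\Delta_j$ is monochromatic;
\item[(b)] no arc of $H$ between $I$ and $Z$ lies on a monochromatic cycle;
\item[(c)] no arc of $H$ from an entry in $I$ to an exit in $I$ has both ends colored $1-i$.
\end{itemize}

This will be enough. Let $K$ be a monochromatic cycle meeting $I$. It does not consist of arcs of $H$ inside $I$, for then it would be short, and hence a triangle excluded by (a). By (b), it visits $I$ along paths of $H$ that it enters and leaves by free arcs. Each such path starts at an entry and ends at an exit, so $K$ has color $i$ by (c). Replacing these paths by $z$ gives a monochromatic closed walk in $D'$, which is impossible.

\medskip
\textbf{The two ends.} If $c_0$ is bichromatic, put $c=c_0$. Otherwise give the third vertex of $\Delta_1$ the other color and put $c=c_1$. In this second case, the end of $c_0$ that is not on $c_1$ has only one neighbor in $I$ along $H$, and that neighbor has a different color.

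Name the classes so that $c$ goes from $B$ to $C$. Color the remaining vertices of $\Delta_1,\dots,\Delta_6$ by the standard coloring that agrees with $c$. By (S1), conditions (a) and (c) hold on these triangles.

Consider a monochromatic arc of $H$ between an end of $c_0$ and a vertex $x\in I$. Then $x\in A$. By \eqref{eq:three}, the arc lies in $\Delta_1\cup\Delta_2\cup\Delta_3$, and all triangles containing $x$ are among $\Delta_1,\dots,\Delta_6$. So (S2) gives (b) at this end.

Next color the new vertex of $\Delta_7$ so that $\Delta_7$ is not monochromatic, and the new vertex of $\Delta_8$ so that $c_8$ is bichromatic. Proceed symmetrically from $c_{22}$, finishing with a bichromatic chord $c_{14}$.

\medskip
\textbf{The middle.} Group $\Delta_9,\dots,\Delta_{14}$ into three \DEF{blocks} of two consecutive triangles. The colors of a bichromatic even chord can be copied through a block by giving each new vertex the color of its side. If $c_8$ and $c_{14}$ have the same colors on corresponding sides, we copy three times. Otherwise we must exchange the colors of the two sides once, and copy elsewhere.

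Suppose that some block has its two rails on different sides. Then its two even chords are disjoint, and each of its triangles contains one of them. We exchange the colors there.

Otherwise, by \eqref{eq:three}, the three blocks use the two sides alternately. So there are two consecutive blocks such that the first has its rails on the side where $c_8$ has color $1-i$, and the second has its rails on the other side. Color the two new vertices of the first block with $1-i$ and $i$, in this order. Color both new vertices of the second block with $1-i$. No triangle is monochromatic, the even chord between the two blocks has color $i$ at both ends, and the colors of the sides have been exchanged.

Thus (a)--(c) hold, and $D$ is colored, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:marked} and \ref{thm:main}]
Theorem \ref{thm:unavoidable} applies to the minimum counterexample $D$, and it contradicts Lemmas \ref{lem:Q1-4}--\ref{lem:Q7}. This proves Theorem \ref{thm:marked}. Theorem \ref{thm:main} is the case in which no ends are marked.
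\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Let $D$ now be a smallest counterexample to this theorem, with lists from which it cannot be colored. It is strongly connected, and all its in-degrees and out-degrees are at least two. Apply rule R. Each vertex lies in at most one triangle, so Lemma \ref{lem:touch} gives $c^*(v)\le1$ for $v\in V(H)$ and $c^*(v)\le0$ for the other vertices.

Every component $X$ of $H$ is a triangle. If it bounds a face, then each of its vertices has a change, so $h(X)=1$ and, by parity, $p(X)\ge4$. Otherwise $h(X)=2$ and $p(X)\ge2$. By Lemma \ref{lem:index}, there are at most $F-2$ triangles.

Let $f$ be a coherent face. It has a free arc, since the triangles are disjoint. Traverse $f$ in the direction of its free arcs, and let $r$ be the number of maximal runs of arcs traversed backwards. Each run lies in one triangle and can be replaced by a directed path with at most two arcs. This gives a closed directed walk of length at most $|f|+r$ through a free arc, so $|f|+r\ge9$. In particular, $f$ is large. It has $|f|-2r$ transit corners, and hence $c^*(f)=6-|f|-2r\le-3$.

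By \eqref{eq:faces}, the total charge is at most $3(F-2)-3F<12$, a contradiction.
\end{proof}

\section{Concluding remarks}

Harutyunyan and Mohar \cite{HM} remarked that they knew no simple argument even for planar digraphs whose cycles are all long. Rule R gives one that also works for lists. Suppose that all cycles have length at least six. In a smallest digraph that is not 2-choosable, every vertex has $c^*\le0$ by Lemma \ref{lem:touch}, and every face has $c^*\le0$ by \eqref{eq:faces}. But the total charge is $12$.

Planarity cannot be weakened in our results, even by a single vertex. This is shown by a construction of a standard kind.

\begin{proposition}
For every $k\ge2$ there is a digraph with no cycles of length at most $k$ that is not $2$-colorable and becomes planar when one vertex is deleted.
\end{proposition}

\begin{proof}
Start with $L_0=\{r\}$. For $0\le j<k$ and each $v\in L_j$, put a new cycle of length $k+1$ into $L_{j+1}$, and add arcs from $v$ to all its vertices. Finally, add arcs from all of $L_k$ to $r$.

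All cycles have length at least $k+1$. After deleting $r$, every block of the underlying graph is a cycle or a wheel, so the digraph is planar. In a 2-coloring, every vertex outside $L_k$ would have an out-neighbor of its own color in the next level. This gives a monochromatic cycle through $r$.
\end{proof}

The least $k$ in Conjecture \ref{conj:HM} is presumably far smaller than $10^5$; Conjecture \ref{conj:NL} says that no length has to be excluded. We do not know whether Theorem \ref{thm:main} holds for lists, since standard colorings use the same two colors throughout a patch. A natural next step would be to allow all cycles whose length is divisible by three. Patches could then be arbitrary pieces of Eulerian triangulations.

\end{document}
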